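\documentclass[10pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\Conv}{\mathrm{Conv}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Computing GIT quotients: a short proof]{Computing GIT quotients of semisimple groups:\\ a short proof of correctness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gallardo, Martinez-Garcia, Moon and Swinarski gave algorithms for the stable and the semistable locus of a projective variety acted on by a semisimple group. We prove that both are correct by one short argument, which moves a one-parameter subgroup along straight lines and needs no theory of polytopes. The argument also shows that the last step of each algorithm is redundant, as those authors conjectured. We include a brief proof for their torus-polystable algorithm.
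\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Many moduli spaces in algebraic geometry are quotients in the sense of Geometric Invariant Theory (GIT) \cite{MFK94}. To understand such a space, one has to know which points are stable and which are semistable. The Hilbert-Mumford criterion turns this into a finite problem: list the maximal sets of weights of a representation that lie in a closed, or an open, half-space through the origin. Gallardo, Martinez-Garcia, Moon and Swinarski \cite{GMMS} gave algorithms that produce these lists for a semisimple group while searching only one Weyl chamber and only some of the weights.

\subsection{Main results}

The purpose of this note is to give a simpler proof of their main theorem, \cite[Theorem 1.1]{GMMS}. It concerns the lists $P_s^F$ and $P_{ss}^F$ of maximal non-stable and maximal unstable states attached to a fundamental chamber $F$ (Definition \ref{def:lists}). These lists determine $X^s$ and $X^{ss}$ (Corollary \ref{cor:determine}). We write the two algorithms of \cite{GMMS} as a single one, Algorithm \ref{alg:main}, with a parameter $\eps$ equal to $0$ for the stable locus and to $1$ for the semistable locus.

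\begin{theorem}\label{thm:main}
Let a semisimple group $G$ of rank $d\ge 1$ act on a projective variety $X$, with a linearization on a very ample line bundle $L$. Let $r$ be the dimension of the span of the set $\Xi_V$ of weights of $V=\rH^0(X,L)$.
\begin{enumerate}
\item For $\eps=0$ and $r\ge d-1$, Algorithm \ref{alg:main} returns $P_s^F$. For $\eps=1$ and $r=d$, it returns $P_{ss}^F$. In both cases its last step deletes nothing.
\item We have $r=d$ unless a simple factor of $G$ acts trivially on $V$. If one does, then $P_s^F=\{\Xi_V\}$, and Algorithm \ref{alg:main} with $\eps=1$ returns $P_{ss}^F$ once all such factors are dropped. If no factor is left, then $P_{ss}^F=\{\emptyset\}$.
\end{enumerate}
\end{theorem}

The conditions on $r$ in (1) cannot be weakened. When they fail, the main loop has no set of weights to process and the output is empty, although $P_s^F$ and $P_{ss}^F$ never are. In \cite{GMMS}, the condition $r=d$ is part of the standing Assumption 3.9 for the semistable locus, and the condition $r\ge d-1$ for the stable locus is implicit.

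For completeness we also prove the companion result \cite[Theorem 1.2]{GMMS}.

\begin{theorem}\label{thm:poly}
In the setting of Theorem \ref{thm:main}, fix a maximal torus $T\subset G$. Algorithm \ref{alg:poly} returns the list $P_{ps}^F$ that indexes the strictly $T$-polystable strata up to the Weyl group.
\end{theorem}

\subsection{Weyl group symmetry}

The proof has two moves. We first slide a one-parameter subgroup that defines a maximal state along lines, until enough weights lie at level $\eps$ to determine it (Lemma \ref{lem:slide}). This may take it out of $F$, so we then reflect it back (Lemma \ref{lem:fold}). The second move rests on the following observation. If two points on opposite sides of a wall have nested states, then the segment joining them meets the wall at a point whose state lies between the two, and that state is symmetric about the wall.

The algorithms end by comparing Weyl translates of the states they have found. The last sentence of Theorem \ref{thm:main}(1) says that this is unnecessary, which is \cite[Conjecture 7.4]{GMMS}.

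\subsection{Related work}

All numbering in, and comments on, \cite{GMMS} refer to its arXiv version of August 2023. There the two algorithms are justified separately. The stable one rests on a perturbation argument. The semistable one rests on a dimension estimate for the convex hull of a maximal state, followed by a study of that polytope in two cases \cite[Lemma 3.13, Proposition 3.14]{GMMS}. Lemma \ref{lem:slide} replaces all of this. Lemma \ref{lem:fold} replaces the analysis of adjacent chambers in \cite[Lemmas 3.6, 3.15]{GMMS}. It also supplies a point left implicit there, namely that the modified one-parameter subgroup can be taken in $F$. Lemma \ref{lem:essential} is the sign check of \cite[Proposition 3.2, Lemmas 3.16, 3.17]{GMMS}, reduced to what is needed.

The closest other work is by Shibata \cite[Section 2]{Shi26}, who justifies a version of the stable algorithm for $\SL_{n+1}$ acting on hypersurfaces. He shows that a maximal state together with the origin has a full-dimensional convex hull, and takes a facet through the origin. He then proves Lemma \ref{lem:fold} in his setting, by exchanging two coordinates and treating each monomial in one of two cases. Thus the statement of that lemma, its use, and the redundancy of the last step are due to him for the stable locus of hypersurfaces. Our argument needs neither the dimension count, nor the facets, nor the two cases, and it covers both loci for all semisimple groups and representations.

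The other ingredients are classical. Sliding is the usual way to produce a basic feasible solution in linear programming \cite[Theorem 2.6]{BT97}. The extremal choice in Lemma \ref{lem:fold} comes from the standard proof that every Weyl orbit meets $F$ \cite[Section 10.3]{Hum72}, and the effect of one reflection is an instance of the monotonicity of two-point symmetrization (see \cite{BF13}). The algorithms themselves grew out of \cite{GMG18} and are implemented in \cite{HMG25}. Popov \cite{Pop03} gave an algorithm for a different problem, the stratification of the null-cone.

\subsection{Organization of the paper}

Section \ref{sec:GIT} fixes notation and recalls the Hilbert-Mumford criterion. Section \ref{sec:algorithms} contains the proofs, which use no result of \cite{GMMS} or \cite{Shi26}. Section \ref{sec:cubic} illustrates the argument on cubic surfaces.

The base field is algebraically closed, of any characteristic. Groups are connected; this is harmless, as (semi)stability depends only on the identity component \cite[Proposition 1.15]{MFK94}.

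\section{GIT quotients}\label{sec:GIT}

In this section we recall the setting, in the notation of \cite{GMMS}.

\subsection{States}

Fix a maximal torus $T\subset G$. Let $N$ and $M$ be its lattices of one-parameter subgroups and of characters, so that $N_\RR$ and $M_\RR$ are dual vector spaces of dimension $d$. A choice of simple roots gives the fundamental chamber
\[
	F=\{\lambda\in N_\RR \mid \langle\lambda,\alpha\rangle\ge 0 \text{ for every simple root }\alpha\}.
\]
It is a simplicial cone, and we denote its ray generators by $\gamma_1,\dots,\gamma_d$. The Weyl group $W$ is generated by the reflections in the walls $\alpha^\perp$, and every $W$-orbit in $N_\RR$ meets $F$.

Let $V=\bigoplus_{\chi\in\Xi_V}V_\chi$ be the weight decomposition. The finite set $\Xi_V\subset M$ is $W$-invariant. The \emph{state} $\Xi_x$ of a point $x\in X\subset\PP V^*$ is the set of $\chi$ such that some section in $V_\chi$ is nonzero at $x$. For $\lambda\in N_\RR$ and $c\in\RR$, put
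\[
	\Xi_{V,\lambda\ge c}=\{\chi\in\Xi_V\mid\langle\lambda,\chi\rangle\ge c\},
\]
and define $\Xi_{V,\lambda>c}$ and $\Xi_{V,\lambda=c}$ likewise. To treat the two loci together, fix $\eps\in\{0,1\}$ and set
\[
	S(\lambda)=\begin{cases}\Xi_{V,\lambda\ge0}&\text{if }\eps=0,\\ \Xi_{V,\lambda>0}&\text{if }\eps=1,\end{cases}
	\qquad\qquad k=d-1+\eps.
\]
Note that $S(w\lambda)=wS(\lambda)$ for all $w\in W$.

\begin{definition}\label{def:lists}
A \emph{maximal state} is an element of $\{S(\lambda)\mid \lambda\in N_\RR\setminus\{0\}\}$ that is maximal under inclusion. Let $P^F$ be the set of maximal states that can be written as $S(\lambda)$ with $\lambda\in F\setminus\{0\}$. We denote it by $P_s^F$ if $\eps=0$ and by $P_{ss}^F$ if $\eps=1$.
\end{definition}

The group $W$ permutes the maximal states, and each of them has a translate in $P^F$. Using $N$ in place of $N_\RR$ gives the same states. Indeed, the signs of $\lambda$ on $\Xi_V$ and on the simple roots are prescribed by a homogeneous rational system of linear equations and strict inequalities, and such a system has a nonzero integral solution if it has a nonzero real one.

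\subsection{Hilbert-Mumford criterion}

Every one-parameter subgroup of $G$ is conjugate to one of $T$, so the criterion takes the following form.

\begin{theorem}[{\cite[Theorem 2.1]{MFK94}}]\label{thm:HM}
Let $\eps=0$ (resp. $\eps=1$). A point $x\in X$ lies outside $X^s$ (resp. $X^{ss}$) if and only if $\Xi_{gx}\subset S(\lambda)$ for some $g\in G$ and some $\lambda\in N\setminus\{0\}$.
\end{theorem}

We may enlarge $S(\lambda)$ to a maximal state, and then move it into $P^F$ by multiplying $g$ by an element of the normalizer of $T$. This gives the sense in which the two lists determine the two loci.

\begin{corollary}\label{cor:determine}
A point $x\in X$ lies outside $X^s$ (resp. $X^{ss}$) if and only if, for some $g\in G$, the state $\Xi_{gx}$ is contained in a member of $P_s^F$ (resp. $P_{ss}^F$).
\end{corollary}

\section{Algorithms}\label{sec:algorithms}

In this section we prove Theorems \ref{thm:main} and \ref{thm:poly}.

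\subsection{Stable and semistable loci}\label{ssec:main}

The algorithms look for vectors of the following kind.

\begin{definition}
A vector $\nu\in N_\RR\setminus\{0\}$ is \emph{rigid} if $S(\nu)=\Xi_{V,\nu\ge\eps}$ and $\Xi_{V,\nu=\eps}$ contains $k$ linearly independent characters.
\end{definition}

\begin{lemma}\label{lem:slide}
If $r\ge k$, then every maximal state $S$ equals $S(\nu)$ for some rigid $\nu$.
\end{lemma}

\begin{proof}
Let $Q$ be the set of $\nu\neq0$ with $S\subset\Xi_{V,\nu\ge\eps}$. It contains a large multiple of any nonzero vector defining $S$. For $\nu\in Q$ we have $S\subset\Xi_{V,\nu\ge\eps}\subset S(\nu)$, and the three sets are equal because $S$ is maximal. Choose $\nu\in Q$ for which $Z=\Xi_{V,\nu=\eps}$ has the most elements. It remains to show that $\dim\Span(Z)\ge k$.

Suppose not. Then $\Xi_V^\perp$ is a proper subspace of $Z^\perp$, and if $\eps=0$, so is $\RR\nu$. A vector space is not a union of two proper subspaces, so we can pick $\eta\in Z^\perp\setminus\Xi_V^\perp$, with $\eta\notin\RR\nu$ if $\eps=0$. Let $t$ be a real number of least absolute value such that
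\[
	\langle\nu+t\eta,\chi\rangle=\eps\quad\text{for some }\chi\in\Xi_V\setminus Z.
\]
It exists because $\eta\notin\Xi_V^\perp$. On the way from $\nu$ to $\nu+t\eta$, the characters of $Z$ stay at level $\eps$ and no other character crosses that level. Moreover $\nu+t\eta\ne0$, by the choice of $\eta$ if $\eps=0$ and by the displayed equation if $\eps=1$. So $\nu+t\eta$ lies in $Q$ and has more characters at level $\eps$ than $\nu$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:fold}
Let $\lambda\in F$ and $\nu\in N_\RR$ satisfy $S(\lambda)\subset S(\nu)$. Then $S(\lambda)\subset S(\mu)$ for some $\mu\in W\nu\cap F$.
\end{lemma}

\begin{proof}
Fix a $W$-invariant inner product on $N_\RR$ and an interior point $\rho$ of $F$. Among the $\mu\in W\nu$ with $S(\lambda)\subset S(\mu)$, take one nearest to $\rho$. Suppose that $\langle\mu,\alpha\rangle<0$ for a simple root $\alpha$. Then the segment from $\lambda$ to $\mu$ meets the wall $\alpha^\perp$ at a point $p$. Each number $\langle p,\chi\rangle$ lies between $\langle\lambda,\chi\rangle$ and $\langle\mu,\chi\rangle$, so $S(\lambda)\subset S(p)\subset S(\mu)$. The reflection $s$ in the wall fixes $p$, and therefore
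\[
	S(\lambda)\subset S(p)=sS(p)\subset S(s\mu).
\]
But the wall strictly separates $\mu$ from $\rho$, so $s\mu$ is nearer to $\rho$ than $\mu$ is. This contradiction shows that $\mu\in F$.
\end{proof}

To save time, the algorithms use only part of $\Xi_V$.

\begin{definition}[{\cite[Sections 3.1, 3.2]{GMMS}}]\label{def:essential}
The set $E\subset\Xi_V$ of \emph{essential characters} is formed as follows.
\begin{itemize}
\item For $\eps=0$, take the nonzero $\chi$ for which the numbers $\langle\gamma_i,\chi\rangle$ are neither all positive nor all negative. Keep one from each class of proportional characters.
\item For $\eps=1$, take the $\chi$ for which some $\langle\gamma_i,\chi\rangle$ is positive. Discard $\chi$ if there is $\chi'\in\Xi_V$ with $0<\langle\gamma_i,\chi'\rangle<\langle\gamma_i,\chi\rangle$ for all $i$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:essential}
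If $\nu\in F$ is rigid, then $E\cap\Xi_{V,\nu=\eps}$ contains $k$ linearly independent characters.
\end{lemma}

\begin{proof}
Write $\nu=\sum a_i\gamma_i$ with $a_i\ge0$ not all zero. Let $\chi\in\Xi_{V,\nu=\eps}$ be nonzero, so that $\sum a_i\langle\gamma_i,\chi\rangle=\eps$. If $\eps=0$, the $\langle\gamma_i,\chi\rangle$ are neither all positive nor all negative, so a nonzero multiple of $\chi$ lies in $E$. If $\eps=1$, one of them is positive. Also $\chi$ is not discarded, since a character $\chi'$ as in Definition \ref{def:essential} would satisfy $0<\langle\nu,\chi'\rangle<1$, contrary to $S(\nu)=\Xi_{V,\nu\ge1}$. In both cases $E\cap\Xi_{V,\nu=\eps}$ has the same span as $\Xi_{V,\nu=\eps}$.
\end{proof}

We can now state the algorithm. Let $W'$ be the set of $w\in W\setminus\{1\}$ with $wF\cap F\ne\{0\}$.

\begin{algorithm}[{\cite[Algorithms 3.7 and 3.19]{GMMS}}]\label{alg:main}
\leavevmode\\
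\textbf{Input:} $\Xi_V$ and $\eps$.\qquad \textbf{Output:} $P^F$.
\begin{enumerate}[label=\arabic*.]
\item Compute $E$.
\item For each linearly independent $I\subset E$ with $k$ elements, solve the equations $\langle\nu,\chi\rangle=\eps$, $\chi\in I$. If there is a solution $\nu\in F\setminus\{0\}$, record $S(\nu)$.
\item Let $\cS_m$ be the set of recorded states that lie in no other recorded state.
\item Delete each $S\in\cS_m$ for which $wS\subsetneq S'$ for some $w\in W'$ and $S'\in\cS_m$. Return the rest.
\end{enumerate}
\end{algorithm}

The vector $\nu$ in Step 2 is unique up to a positive scalar, so $S(\nu)$ depends only on $I$. For $\eps=0$, the four steps are lines 1--9, 10--16, 17--21 and 22--29 of \cite[Algorithm 3.7]{GMMS}. For $\eps=1$, they are lines 1--14, 15--20, 21--25 and 26--33 of \cite[Algorithm 3.19]{GMMS}, with the common positive value of $\nu$ on $I$ scaled to $1$. In both, Step 3 is carried out while the states are being recorded.

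\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
The hypothesis says that $r\ge k$. Let $\lambda\in F\setminus\{0\}$. By Lemma \ref{lem:slide},
\begin{equation}\label{eqn:key}
	S(\lambda)\subset S(\nu)
\end{equation}
for some rigid $\nu$ with $S(\nu)$ maximal. Since $W$ preserves rigidity and maximality, Lemma \ref{lem:fold} lets us take $\nu\in F$. Then $S(\nu)$ belongs to $P^F$, and it is recorded by Lemma \ref{lem:essential}.

If $S(\lambda)\in P^F$, then \eqref{eqn:key} is an equality. So $S(\lambda)$ is recorded and, being maximal, lies in $\cS_m$. If $S(\lambda)\in\cS_m$, then \eqref{eqn:key} is again an equality, so $S(\lambda)\in P^F$. Hence $\cS_m=P^F$. Step 4 deletes nothing, because a translate of a maximal state is maximal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Let $G''$ be the product of the simple factors of $G$ that act trivially on $V$, and let $G'$ be the product of the others. Accordingly $N_\RR=N'_\RR\oplus N''_\RR$ and $F=F'\times F''$, and all weights of $V$ vanish on $N''_\RR$. The group $G'$ acts with finite kernel, since a closed normal subgroup of positive dimension contains a simple factor. So no nontrivial one-parameter subgroup in $N'$ is orthogonal to $\Xi_V$, and $r$ is the rank of $G'$. In particular $r=d$ if $G''$ is trivial.

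Otherwise, any nonzero $\lambda''\in F''$ has $\Xi_{V,\lambda''\ge0}=\Xi_V$, so $P_s^F=\{\Xi_V\}$. If $G'$ is trivial, every set $\Xi_{V,\lambda>0}$ is empty. If it is not, the equality $\Xi_{V,\lambda'+\lambda''>0}=\Xi_{V,\lambda'>0}$ for $\lambda'\in N'_\RR$ and $\lambda''\in N''_\RR$ shows that $P_{ss}^F=P_{ss}^{F'}$, and part (1) applies to $G'$.
\end{proof}

\begin{remark}
Sliding can leave the chamber. Let $\SL_3$ act on linear forms in $X_0,X_1,X_2$, and let $\eps=0$. The vector $(1,1,-2)\in F$ defines the maximal state $\{X_0,X_1\}$. Sliding along $(-1,0,1)$ ends at the rigid vector $(0,1,-1)\notin F$, which Lemma \ref{lem:fold} reflects to $(1,0,-1)$.
\end{remark}

\subsection{GIT boundary}\label{ssec:boundary}

Call a nonempty set $B\subset\Xi_V$ \emph{balanced} if $0$ lies in the relative interior of $\Conv(B)$. This means that $\sum_{\chi\in B}c_\chi\chi=0$ with all $c_\chi>0$, or equivalently that the cone generated by $B$ is $\Span(B)$. By the last description, if $B$ is balanced then so is $\Xi_V\cap\Span(B)$. A \emph{flat} is the intersection of $\Xi_V$ with a proper linear subspace of $M_\RR$.

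The $T$-orbit of a lift of $x$ to $V^*$ is closed exactly when the monoid generated by $\Xi_x$ is a group, that is, when $\Xi_x$ is balanced. Thus $x$ is $T$-polystable but not $T$-stable exactly when $\Xi_x$ is balanced and spans a proper subspace. In \cite[Section 3.3]{GMMS} these points are stratified by the balanced flat $\Xi_V\cap\Span(\Xi_x)$, and $P_{ps}^F$ is defined as a set of representatives of the $W$-orbits of balanced flats.

\begin{algorithm}[{\cite[Algorithm 3.27]{GMMS}}]\label{alg:poly}
\leavevmode\\
\textbf{Input:} $P_s^F$, with a vector $\lambda\neq 0$ defining each member.\qquad \textbf{Output:} $P_{ps}^F$.
\begin{enumerate}[label=\arabic*.]
\item For each given $\lambda$, let $Z=\Xi_{V,\lambda=0}$. Record $Z$ if it is balanced.
\item For each such $Z$ with $0\in\Conv(Z)$, and each balanced $B\subset Z$ with $\dim\Conv(B)<\dim\Conv(Z)$, record $\Xi_V\cap\Span(B)$.
\item Return one recorded set from each $W$-orbit that occurs.
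\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Every recorded set is a balanced flat. Conversely, let $B$ be a balanced flat. It lies in $\Xi_{V,\mu\ge0}$ for any nonzero $\mu\in B^\perp$. So after a translation by $W$, it lies in a member $\Xi_{V,\lambda\ge0}$ of $P_s^F$. Pairing $\lambda$ with a relation $\sum_{\chi\in B} c_\chi\chi=0$, where all $c_\chi>0$, gives $B\subset Z=\Xi_{V,\lambda=0}$. The convex hulls of $B$ and $Z$ contain $0$, so they have the same dimensions as the spans. If the spans are equal, then $B=Z$, because $B$ is a flat, and Step 1 records $B$. Otherwise Step 2 records it.
\end{proof}

\section{Cubic surfaces}\label{sec:cubic}

We illustrate Lemma \ref{lem:slide} with $\eps=1$ and $\SL_4$ acting on cubic forms in $X_0,\dots,X_3$. We identify weights with monomials. One of the maximal unstable states found in \cite[Section 4]{GMMS} consists of $X_0^2X_3$ and the ten cubic monomials in $X_0,X_1,X_2$. It is observed there that Mukai \cite[Section 7.2]{Muk03} defines this state by $\nu=(3,1,1,-5)$, whereas the algorithm produces $(5,1,1,-7)$.

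One slide leads from the first vector to the second. The only monomial at level $1$ for $\nu$ is $X_0^2X_3$, so $\nu$ is not rigid. The direction $\eta=(2,1,1,-4)$ is orthogonal to this monomial. Along $\nu+t\eta$, the first new monomials to reach level $1$ are the four cubic monomials in $X_1,X_2$. They have level $3+3t$, so $t=-2/3$ and
\[
	\nu+t\eta=\tfrac13(5,1,1,-7).
\]
This vector takes the value $1$ on the linearly independent weights $X_0^2X_3$, $X_1^3$ and $X_2^3$, and it is rigid. It already lies in $F$, so no reflection is needed.

\end{document}
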